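# Optimal long-range magic in non-Abelian topological orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much magic survives a depth-$d$ local circuit in a non-Abelian topological order. For every non-Abelian string-net ground state on $n$ sites the answer is $\Theta(n/d^2)$, and the constant in the lower bound is independent of the fusion category and the qudit dimension. The previous lower bound, due to Zhang, Kim, Bao and Vijay, had a density that decays at least as fast as $e^{-\Omega(d^2)}$. Our bound extends to all mixed states with energy density up to order $d^{-2}$, which is the optimal range, and to non-Abelian quantum doubles in $D$ dimensions, with $d^D$ in place of $d^2$. The magic remains extensive throughout the gapped phase and under shallow circuits of arbitrary connectivity. One ingredient is a general theorem: if every stabilizer state has energy density bounded away from zero for a bounded-degree Hamiltonian, then every state of sufficiently low energy density has extensive magic. Combined with the recent NLTM theorem, it yields Hamiltonians whose states below a fixed energy density have extensive long-range magic at every constant depth.

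## 1 Introduction

Preparing a topologically ordered state from a product state takes a local circuit of linear depth [1]. Many Abelian orders are nevertheless realized by stabilizer states [2], so circuit depth alone does not measure their classical complexity. A finer measure is the magic, or non-stabilizerness, that no shallow circuit can remove. For a magic measure $M$, the *long-range magic* at depth $d$ is

$$
\mathsf{LR}M_d(\rho)=\min_{U\in \mathrm{LU}_d}M(U\rho U^\dagger),
$$

where $\mathrm{LU}_d$ is the set of depth-$d$ circuits of nearest-neighbor gates.

The existence of long-range magic was established for several families of states, including topological code states, in Refs. [3–7]. Some of these results allow gates of arbitrary connectivity. Zhang, Kim, Bao and Vijay [8] gave the quantitative result that is our starting point. For non-Abelian string-net ground states on qudits of dimension $q$, they showed

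$$
n\cdot\mathcal C(\mathrm{UFC},q,d)\le \mathsf{LR}M_d\le O(n/d^2).
$$

Their lower bound uses about $n/d^2$ patches of width $\Theta(d)$. Each patch contributes the square of a non-explicit distance from stabilizer states, divided by the square of its Hilbert space dimension. The resulting $\mathcal C$ is at most $q^{-\Omega(d^2)}$. The bound therefore says nothing beyond $d\sim\sqrt{\log n}$, while the upper bound is nontrivial up to $d\sim\sqrt n$.

Ref. [8] also asks what happens away from fixed-point wavefunctions, and whether some Hamiltonian has parametrically large long-range magic at all low energy densities and all constant depths. Wei, Han, Li and Liu [9] have since proved the no low-energy trivial magic (NLTM) conjecture of Ref. [4]. Their theorem shows that low-energy states of certain Hamiltonians have some long-range magic, but it does not give an extensive amount.

In this work we close the gap between the two bounds and address both questions.

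### 1.1 Overview of Results

The models we treat are Levin–Wen string-nets [10] with a non-Abelian anyon, for which $D=2$, and quantum doubles [11] of non-Abelian groups in any dimension $D\ge2$. They live on a torus of $n=L^D$ sites, and their ground energy is zero.

**Theorem.** *For $1\le d\le L/C$, with $C$ a constant, every ground state has*

$$
\mathsf{LR}M_d=\Theta(n/d^D)
$$

*for all the magic measures of Ref. [8]. The constant in the lower bound depends only on $D$.*

The lower bound persists at positive energy density, for pure and mixed states alike.

**Theorem.** *For the relative entropy of magic, every state of energy at most $\epsilon n$ satisfies*

$$
\mathsf{LR}M_d\ge n\,(c\,d^{-D}-\epsilon).
$$

*Conversely, some state of energy density $O(d^{-D})$ has no long-range magic at depth $d$.*

The corresponding result of Ref. [8] concerns pure states and the larger log-robustness of magic, and it requires $\epsilon^{1-\alpha}\log(1/\epsilon)\lesssim d^{-2}$ for some $\alpha>0$. Our theorem also shows that reaching energy density $\epsilon\gtrsim 1/n$ from an arbitrary stabilizer state takes depth $\Theta(\epsilon^{-1/D})$. A nearly matching lower bound was known for the toric code with product inputs [12].

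Neither the fixed point nor the geometry of the circuit is essential.

**Theorem.** *The relative entropy of magic after any depth-$d$ local circuit is $\Omega(n/d^D)$ throughout the gapped phase of these models. At the fixed point, depth-$d$ circuits of arbitrary connectivity leave magic at least $n\,2^{-O(d)}$, for $d$ up to a constant multiple of $\log n$.*

Finally, we obtain an extensive form of NLTM.

**Theorem.** *There are bounded-degree Hamiltonians on $N$ qubits and a constant $\epsilon_0>0$ with the following property. Every state of energy density at most $\epsilon_0$ has relative entropy of magic $\Omega(N/64^d)$ after any depth-$d$ circuit, for $d$ up to a constant multiple of $\log N$.*

The argument has two steps, and neither involves a Hilbert space dimension.

The first step is local. Among four non-Abelian anyons, the fusion outcomes of two overlapping pairs are incompatible observables. In a stabilizer realization, the logical operators that represent them must commute. This is the obstruction found in Ref. [8], and it is related to Haah's logical algebras [13]. We make it robust by using the fact that a Pauli operator either has zero expectation in a stabilizer state or is a stabilizer up to a phase. As a result, every stabilizer state violates the Hamiltonian in every patch with constant probability.

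The second step adds up the patches. We show that a state of small relative entropy to a stabilizer projection state looks locally like a single mixture of stabilizer states. This is an analogue of Marton's transportation inequality [14]. A conditioning argument in the style of Raz's parallel repetition theorem [15] then turns a bound on the mean energy into an exponentially small probability.

## 2 Stabilizer states violate non-Abelian constraints with constant probability

### 2.1 Two properties of non-Abelian topological order

The sites form the torus $\mathbb Z_L^D$ with the $\ell_\infty$ distance, and $X^{+t}$ denotes the $t$-neighborhood of $X$. Each site holds finitely many qudits of arbitrary dimensions. The Hamiltonian is

$$
H=\sum_j(1-Q_j).
$$

The *terms* $Q_j$ are commuting projectors of diameter at most $w$, boundedly many per site, and the ground energy is zero. A vector $\xi$ *satisfies* $Q_j$ if $Q_j\xi=\xi$.

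For a set $\mathcal J$ of terms, let $Q_{\mathcal J}$ be their product. We say that $\mathcal J$ *fixes* a region $X$ if $Q_{\mathcal J}OQ_{\mathcal J}$ is a multiple of $Q_{\mathcal J}$ for every operator $O$ on $X$. Any larger set of terms then fixes $X$ with the same multiples.

**Property A (local indistinguishability).** Every box $X$ with sides at most $L/2$ is fixed by the terms inside $X^{+w}$.

For the second property, choose a site $x$ and integers $r,t$ with $10w\le r\le L/30$ and $r\le t\le2r$. Let

$$
\Gamma=\{x_0,x_1,x_2,x_3\},\qquad x_j=x+3rj\,e_1 .
$$

Let $R$ and $R'$ be the boxes of sites within distance $t$ of the segments $[x_0,x_1]$ and $[x_1,x_2]$. Let $\Sigma=\partial R\cup\partial R'$ be the union of their outermost layers. Every point of $\Gamma$ is at distance at least $r$ from $\Sigma$.

**Property B (incompatible charge measurements).** For every such choice there are orthogonal projectors $E,F$ supported on $Z=\Sigma^{+w}$, and a subspace $\mathcal V$ invariant under both, such that:

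1. the vectors of $\mathcal V$ satisfy every term that does not meet $\Gamma^{+w}$;
2. $E$ and $F$ do not commute on $\mathcal V$.

Physically, $\mathcal V$ is the fusion space of four anyons at $\Gamma$. The projectors test whether the total charges in $R$ and $R'$ vanish.

**Proposition 1.** *Non-Abelian string-net models, and quantum doubles of non-Abelian groups in $D\ge2$ dimensions, have Properties A and B, with $w$ depending only on $D$.*

The proof is in Appendix A. Both properties survive if the sites are enlarged and on-site terms exclude the unused levels. Ancillas in a fixed product state are therefore allowed in all our lower bounds.

### 2.2 Commuting logical operators in stabilizer states

A Pauli operator is a phase times a tensor product of powers of clock and shift matrices. A stabilizer group $\mathsf S$ is a group of Pauli operators that contains no nontrivial scalar. Its *stabilizer projection state* is the maximally mixed state on the common $+1$ eigenspace, called the code space. We use three standard facts.

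- Every stabilizer projection state is a mixture of pure stabilizer states.
- Its marginal on $X$ is the stabilizer projection state of the subgroup $\mathsf S(X)$ supported on $X$.
- A Pauli operator with nonzero expectation in such a state belongs to $\mathsf S$ up to a phase.

Fix a unitary $U$. Let $X^\uparrow$ be the smallest region supporting $UOU^\dagger$ for all $O$ on $X$. Define $X^\downarrow$ in the same way from $U^\dagger$, and put $\widehat X=(X^\uparrow)^\downarrow$. Two regions are disjoint exactly when their operator algebras commute, so

$$
X\cap\widehat Y=\emptyset\iff X^\uparrow\cap Y^\uparrow=\emptyset\iff \widehat X\cap Y=\emptyset. \tag{1}
$$

**Lemma 1 (Local obstruction).** *Take $E,F,Z,\mathcal V$ from Property B. Let $\mathcal J$ be a set of terms and $X_1,\dots,X_k$ be regions, with $k\ge1$, such that:*

1. *$\mathcal J$ fixes $\widehat Z$;*
2. *every term of $\mathcal J$ that meets $\widehat Z$ lies inside some $X_i$;*
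3. *each $\widehat{X_i}$ is fixed by a subset of $\mathcal J$ that all vectors of $\mathcal V$ satisfy.*

*Then every pure stabilizer state $\phi$ obeys*

$$
\langle\phi|UQ_{\mathcal J}U^\dagger|\phi\rangle\le1-\frac1{16k}.
$$

*Proof.* Put $Q=UQ_{\mathcal J}U^\dagger$ and $\epsilon=1-\langle\phi|Q|\phi\rangle$, and suppose that $\epsilon<1/(16k)$. Let $\mathsf S$ be the stabilizer group of $\phi$. Let $\Pi_i$ project onto the code space of $\mathsf S(X_i^\uparrow)$, and put $\Pi=\prod_i\Pi_i$.

*Step 1: the fusion space nearly lies in the range of $\Pi$.* By assumption 3 there is a number $\mu_i$ such that $Q\Pi_iQ=\mu_iQ$, and such that $\Pi_i$ has expectation $\mu_i$ in every unit vector of $U\mathcal V$. Since $\Pi_i\phi=\phi$,

$$
(1-\mu_i)(1-\epsilon)=\|(1-\Pi_i)Q\phi\|^2=\|(1-\Pi_i)(1-Q)\phi\|^2\le\epsilon .
$$

The $\Pi_i$ commute, so every unit vector $\xi\in U\mathcal V$ satisfies

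$$
\|(1-\Pi)\xi\|^2\le\frac{k\epsilon}{1-\epsilon}<\frac1{15}. \tag{2}
$$

*Step 2: the logical operators of $\Pi$ on $Z^\uparrow$ are stabilizers.* Let $P$ be a Pauli operator on $Z^\uparrow$ that commutes with every $\mathsf S(X_i^\uparrow)$. Then $P\phi$ and $\phi$ have the same marginal on each $X_i^\uparrow$, and on the complement of $Z^\uparrow$. By assumption 2 and Eq. (1), $Q$ is a product of $k+1$ commuting projectors, one on each of these regions. Each of them fails in $\phi$, and hence in $P\phi$, with probability at most $\epsilon$. Therefore

$$
\|(1-Q)P\phi\|^2\le(k+1)\epsilon<\tfrac18 .
$$

Assumption 1 gives $QPQ=\lambda Q$ with $|\lambda|\le1$, so

$$
P\phi-\lambda\phi=(1-Q)P\phi+QP(1-Q)\phi-\lambda(1-Q)\phi .
$$

The right side has norm less than $1/\sqrt8+1/4+1/4<1$. Thus $P\phi$ is not orthogonal to $\phi$, and $P$ belongs to $\mathsf S$ up to a phase.

Any other Pauli operator on $Z^\uparrow$ has $\Pi P\Pi=0$. Expanding in Pauli operators, we find that $\Pi O\Pi$ lies in the span of $\mathsf S\,\Pi$ for every $O$ on $Z^\uparrow$. All such compressions commute.

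*Step 3: contradiction.* Define

$$
A=U(2E-1)U^\dagger,\qquad B=U\,\mathrm{sgn}\big(i[E,F]\big)\,U^\dagger .
$$

These are Hermitian contractions on $Z^\uparrow$ that preserve $U\mathcal V$. They anticommute, because $2E-1$ anticommutes with $[E,F]$ and the sign function is odd. By Property B there is a unit vector $\xi\in U\mathcal V$ with $B\xi=\pm\xi$. Since $A$ is unitary, $\|[A,B]\xi\|=2$.

Applying Eq. (2) to $\xi$, $B\xi$ and $AB\xi$ gives

$$
\|\Pi A\Pi B\Pi\,\xi-AB\xi\|<3/\sqrt{15},
$$

and the same holds with $A$ and $B$ exchanged. Step 2 then implies $2<6/\sqrt{15}$, which is false. ∎

The sign function in Step 3 removes all dependence on the anyon data. Any nonzero commutator is converted into a maximal one.

### 2.3 Patches for local and nonlocal circuits

We say that $U$ has *range* $d$ if $X^\uparrow$ and $X^\downarrow$ always lie in $X^{+d}$. We say that $U$ has *spread* $K$ if they always contain at most $K|X|$ sites. A circuit in $\mathrm{LU}_d$ has range $d$. A depth-$d$ circuit of two-site gates with arbitrary connectivity has spread $2^d$.

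**Proposition 2.** *In each case below there are sets of terms $\mathcal J_1,\dots,\mathcal J_m$ such that every operator*

$$
h_i=U(1-Q_{\mathcal J_i})U^\dagger
$$

*has expectation at least $\delta$ in all stabilizer states. The support $(\operatorname{supp}\mathcal J_i)^\uparrow$ of each $h_i$ meets at most $\Delta$ of these supports, including its own.*

*(a) If $U$ has range $d$ with $w\le d\le L/400$, one can take*

$$
m=\lfloor L/(102d)\rfloor^D,\qquad \delta=100^{-D}/16,\qquad \Delta=1 .
$$

*(b) There is $a=a(D,w)$ such that, if $U$ has spread $K\ge2$ and $L\ge K^a$, one can take*

$$
m=n,\qquad \delta=K^{-a},\qquad \Delta\le K^a .
$$

*Proof of (a).* Use Property B with $r=t=10d$. The region $\Sigma^{+8d}$ fits in a cube $Y$ of side $100d$. Let $\mathcal J$ consist of the terms inside $Y$. Since $\widehat Z\subseteq\Sigma^{+3d}$, Property A shows that $\mathcal J$ fixes $\widehat Z$.

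Tile $Y$ by $100^D$ cubes of side $d$. For each cube $C_i$ that meets $\widehat Z$, put $X_i=C_i^{+w}$. Then assumption 2 of Lemma 1 holds. Moreover, $\widehat{X_i}\subseteq C_i^{+3d}$ is fixed by the terms inside $C_i^{+4d}\subseteq\Sigma^{+8d}$. These terms miss $\Gamma^{+w}$, so assumption 3 holds as well.

Lemma 1 now applies with $k\le100^D$. The region $Y^\uparrow$ lies in a cube of side $102d$, and the torus contains $m$ disjoint translates of that cube. ∎

For part (b), light cones may be scattered across the lattice. We use a standard covering argument.

**Lemma 2.** *A set $X$ of at most $s\le L/(8w)$ sites is fixed by the terms inside $X^{+2ws}$.*

*Proof.* Start with one box per site. Whenever two boxes are within distance $2w$, replace them by their bounding box. By induction, a box formed from $j$ sites has diameter at most $2w(j-1)$. When the process stops, the $w$-neighborhoods of the boxes are disjoint and lie in $X^{+2ws}$. Property A, applied in each box, proves the claim for product operators. The general case follows by linearity. ∎

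*Proof of Proposition 2(b).* Put $s=(2w+1)^DK^2$ and $\ell=2ws$. For each base point $x$, define

$$
Y_1=\Gamma^{+(w+\ell)},\qquad Y_2=\big(\widehat{Y_1}\big)^{+w},\qquad Y_3=\widehat{Y_2}.
$$

Whatever the value of $r$, the set $Y_3$ has at most

$$
b=4(2w+2\ell+1)^D(2w+1)^DK^4
$$

sites. Take $r=10wb$. A given site belongs to $Z$ for at most $2(2w+1)$ values of $t$. Hence some $t\in[r,2r]$ makes $Z$ disjoint from $Y_3$.

For each $y\in\widehat Z$, put $X_y=\{y\}^{+w}$, so that $|\widehat{X_y}|\le s$. By Eq. (1), $y\notin Y_2$. Thus $X_y$ misses $\widehat{Y_1}$, and by Eq. (1) again, $\widehat{X_y}$ misses $Y_1$. The terms inside $(\widehat{X_y})^{+\ell}$ therefore miss $\Gamma^{+w}$, and they fix $\widehat{X_y}$ by Lemma 2.

Let $\mathcal J_x$ consist of all these terms, together with the terms within distance $2w|\widehat Z|$ of $\widehat Z$. The latter fix $\widehat Z$ by Lemma 2. Lemma 1 then applies with $k=|\widehat Z|=K^{O(1)}$. All lengths used are $K^{O(1)}$, so the restrictions involving $L$ hold when $a$ is large.

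It remains to bound $\Delta$. Call a *move* either a displacement by one of these lengths or less, or a step from a site $y$ to a site of $\widehat{\{y\}}$. Moves are reversible by Eq. (1), and each site admits $K^{O(1)}$ of them. The support of $\mathcal J_x$ is within a bounded number of moves of $x$. So if the supports of $h_x$ and $h_{x'}$ meet, then $x'$ is within a bounded number of moves of $x$. This gives $\Delta=K^{O(1)}$. ∎

## 3 Optimal long-range magic

### 3.1 Magic measures

Let $\mathcal S$ be the convex hull of the pure stabilizer states. We write $S(\rho)$ for the von Neumann entropy and use natural logarithms. We consider three measures:

- the log-stabilizer fidelity, $\mathrm{LF}(\rho)=-\ln\max_{\tau\in\mathcal S}\|\sqrt\rho\sqrt\tau\|_1^2$;
- the relative entropy of magic, $S(\rho\|\mathcal S)=\min_{\tau\in\mathcal S}S(\rho\|\tau)$;
- the log-robustness, $\mathrm{LR}(\rho)=\ln\min\sum_i|c_i|$, minimized over real decompositions $\rho=\sum_ic_i\tau_i$ with $\tau_i\in\mathcal S$.

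They obey

$$
\mathrm{LF}(\rho)\le S(\rho\|\mathcal S)\le\mathrm{LR}(\rho).
$$

The max-relative entropy of magic and the log-generalized robustness lie between the last two [8, Sec. 3.1].

We will also use the inequality

$$
S(\rho\|\tau)\ge-\operatorname{Tr}(\rho O)-\ln\operatorname{Tr}(\tau e^{-O}), \tag{3}
$$

valid for every Hermitian $O$. It follows by measuring $O$ and applying the classical Gibbs variational principle.

### 3.2 From a stabilizer energy gap to extensive magic

This subsection applies to any system of qudits, with no geometry. Let $A_1,\dots,A_m$ be nonempty regions, each meeting at most $\Delta$ of them, including itself.

**Lemma 3 (Local approximation by stabilizer mixtures).** *For every stabilizer projection state $\sigma$ and every state $\rho$, there is a single $\tau\in\mathcal S$ such that*

$$
\sum_{i=1}^mS(\rho_{A_i}\|\tau_{A_i})\le\Delta^3\,S(\rho\|\sigma).
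$$

*Proof.* We may assume that $\rho$ is supported in the code space of $\sigma$. Then $S(\rho\|\sigma)=S(\sigma)-S(\rho)$.

Let $\mathsf L_i$ be the group of Pauli operators on $A_i$ that commute with the stabilizer group of $\sigma$. Let $\mathsf C$ be the center of the group generated by all the $\mathsf L_i$, and let $\Pi_s$ project onto the joint eigenspaces of $\mathsf C$. Define

$$
\tau=\sum_s\operatorname{Tr}(\rho\Pi_s)\frac{\Pi_s}{\operatorname{Tr}\Pi_s}\in\mathcal S .
$$

This state agrees with $\rho$ on the Pauli operators in $\mathsf C$, and gives all others zero expectation.

Let $B_i$ be the union of the $A_j$ that meet $A_i$. Let $\mathcal T_i$ average over conjugation by the group that the corresponding $\mathsf L_j$ generate. This channel acts on $B_i$ and preserves the code space. We claim that

$$
(\mathcal T_i\rho)_{A_i}=\tau_{A_i}. \tag{4}
$$

To check this, take a Pauli operator $P$ on $A_i$. If $P\notin\mathsf L_i$, it has zero expectation in $\rho$, and hence in both states. If $P\in\mathsf L_i$, it survives the average exactly when it commutes with the neighboring $\mathsf L_j$. That is exactly the condition $P\in\mathsf C$.

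Each $B_i$ meets at most $\Delta^3$ of the $B_j$, including itself. The indices can therefore be divided into $\Delta^3$ classes, with the $B_i$ pairwise disjoint in each class. Fix a class and apply its channels to $\rho$ one at a time. Let $\eta$ be the state just before $\mathcal T_i$ is applied, so that $\eta_{B_i}=\rho_{B_i}$. Because $\mathcal T_i$ is a group average,

$$
S(\mathcal T_i\eta)-S(\eta)=S(\eta\|\mathcal T_i\eta)\ge S(\rho_{A_i}\|\tau_{A_i}),
$$

where the inequality uses monotonicity and Eq. (4).

The final state is still in the code space, so the total entropy gain is at most $S(\sigma)-S(\rho)$. Summing over the classes proves the lemma. ∎

**Theorem 1.** *Let $0\le h_i\le1$ be supported on $A_i$. The $h_i$ need not commute. Suppose that, for some $\epsilon>0$,*

$$
\sum_i\operatorname{Tr}(\sigma h_i)\ge\epsilon m\qquad\text{for all }\sigma\in\mathcal S .
$$

*Put $t=\lceil\epsilon m/(16\Delta^3)\rceil$. Draw $t$ indices independently and uniformly, and keep each one whose region is disjoint from those already kept. Let $I$ be the set of kept indices, and put $h_I=\sum_{i\in I}h_i$. Then*

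$$
\mathbb E\,\operatorname{Tr}(\sigma e^{-h_I})\le e^{-\epsilon t/4}\qquad\text{for all }\sigma\in\mathcal S. \tag{5}
$$

*Consequently, every state $\rho$ with $\sum_i\operatorname{Tr}(\rho h_i)\le\epsilon m/8$ satisfies*

$$
S(\rho\|\mathcal S)\ge\frac{\epsilon^2m}{128\,\Delta^3}. \tag{6}
$$

*Proof.* By linearity it suffices to prove Eq. (5) for pure stabilizer states. Put $\kappa=1-e^{-1}$, so that $e^{-h_i}\le1-\kappa h_i$.

Let $I$ be the kept set before one of the draws. Then $|I|\le\epsilon m/(16\Delta^3)$. Define

$$
A_I=\bigcup_{i\in I}A_i,\qquad p_I=\operatorname{Tr}(\sigma e^{-h_I})\ge e^{-|I|},\qquad
\eta=p_I^{-1}\operatorname{Tr}_{A_I}(e^{-h_I}\sigma).
$$

The marginal $\sigma'=\operatorname{Tr}_{A_I}\sigma$ is a stabilizer projection state, and $\eta\le\sigma'/p_I$. Hence $S(\eta\|\sigma')\le|I|$.

Let $J$ be the set of indices whose regions miss $A_I$. Apply Lemma 3 to $\eta$, $\sigma'$ and these regions, and extend the resulting $\tau$ by the maximally mixed state on $A_I$. At most $\Delta|I|$ indices lie outside $J$, so

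$$
\sum_{j\in J}\operatorname{Tr}(\tau h_j)\ge\epsilon m-\Delta|I|\ge\tfrac{15}{16}\epsilon m .
$$

Eq. (3) gives $S(\eta_{A_j}\|\tau_{A_j})\ge\kappa\operatorname{Tr}(\tau h_j)-\operatorname{Tr}(\eta h_j)$. Summing over $j\in J$,

$$
\sum_{j\in J}\operatorname{Tr}(\eta h_j)\ge\tfrac{15}{16}\kappa\,\epsilon m-\Delta^3|I|\ge\tfrac12\epsilon m .
$$

Drawing $j\in J$ multiplies $p_I$ by $\operatorname{Tr}(\eta e^{-h_j})\le1-\kappa\operatorname{Tr}(\eta h_j)$. Drawing any other index leaves $p_I$ unchanged. The expected factor is thus at most $1-\kappa\epsilon/2\le e^{-\epsilon/4}$. Iterating over the $t$ draws proves Eq. (5).

Each index is kept with probability at most $t/m$. Averaging Eq. (3) with $O=h_I$ and using concavity of the logarithm, we obtain

$$
S(\rho\|\sigma)\ge\frac{\epsilon t}4-\frac tm\sum_i\operatorname{Tr}(\rho h_i)\ge\frac{\epsilon t}{8}
$$

for every $\sigma\in\mathcal S$. This proves Eq. (6). ∎

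### 3.3 Long-range magic in ground states and low-energy states

**Theorem 2.** *Suppose $H$ has Properties A and B. There are constants $c,a>0$, depending only on $D$ and $w$, such that the following holds. Let either*

- *$U$ have range $d$, with $1\le d\le L/(400w)$, and put $\mu=c\,n/d^D$; or*
- *$U$ have spread $K\ge2$, with $K^a\le L$, and put $\mu=n/K^a$.*

*Then*

$$
\operatorname{Tr}\big(U^\dagger\tau U\,e^{-H}\big)\le e^{-\mu}\qquad\text{for all }\tau\in\mathcal S. \tag{7}
$$

*Moreover, every state $\rho$ satisfies*

$$
S(U\rho U^\dagger\|\mathcal S)\ge\mu-\operatorname{Tr}(\rho H),\qquad
\mathrm{LF}(U\rho U^\dagger)\ge\mu-\ln\operatorname{Tr}(\rho\,e^{H}). \tag{8}
$$

*Proof.* In the first case, we replace $d$ by $\max(d,w)$, which only changes $c$. Apply Theorem 1 to the operators of Proposition 2, with $\epsilon=\delta$.

The operators indexed by $I$ have disjoint supports, so they involve disjoint sets of terms. Hence $U^\dagger h_IU\le H$. These two operators commute, so $e^{-H}\le U^\dagger e^{-h_I}U$. Eq. (5) now gives

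$$
\operatorname{Tr}\big(U^\dagger\tau U e^{-H}\big)\le\exp\!\Big(-\frac{\delta^2m}{64\Delta^3}\Big).
$$

Substituting the parameters of Proposition 2, and enlarging $a$, proves Eq. (7).

The first bound in Eq. (8) follows from Eq. (3). For the second, let $p_\nu$ and $p'_\nu$ be the probabilities of energy $\nu$ in $\rho$ and in $U^\dagger\tau U$. Monotonicity of fidelity and Cauchy–Schwarz bound the squared fidelity of these states by

$$
\Big(\sum_\nu\sqrt{p_\nu p'_\nu}\Big)^2\le\sum_\nu p_\nu e^{\nu}\,\sum_\nu p'_\nu e^{-\nu}\le e^{-\mu}\operatorname{Tr}(\rho\,e^H).\qquad ∎
$$

For a ground state, both subtracted terms in Eq. (8) vanish. All the measures of Sec. 3.1 are then at least $\mu$.

If noise acts independently on each site with probability $p$, the energy becomes $O(pn)$. The relative entropy of magic therefore remains $\Omega(n/d^D)$ up to depths of order $p^{-1/D}$.

### 3.4 Long-range magic throughout the gapped phase

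Let $H(s)$, for $0\le s\le1$, be a continuously differentiable path of finite-range Hamiltonians with $H(0)=H$. Assume that the local terms and their derivatives are uniformly bounded. Assume also that the band continuing the ground space of $H$ stays separated from the rest of the spectrum by a gap, uniformly in $s$ and $L$.

**Theorem 3.** *There is a constant $c'>0$, depending on the path, such that every state $\rho$ supported in the band of $H(1)$ satisfies*

$$
S(U\rho U^\dagger\|\mathcal S)\ge c'n/d^D
$$

*for all $U$ of range $d$ with $1\le d\le c'L$.*

*Proof.* Quasi-adiabatic continuation [16, 17] gives a unitary $W$ that maps the ground space of $H$ onto the band. In Appendix B we construct a unitary $W'$ of range $d$ such that

$$
\|WQ_jW^\dagger-W'Q_jW'^\dagger\|=o(d^{-D}), \tag{9}
$$

uniformly in $j$ and $L$. The state $W'^\dagger\rho W'$ therefore has energy $n\cdot o(d^{-D})$ with respect to $H$.

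Apply Theorem 2 to this state and the unitary $UW'$, which has range $2d$. This gives

$$
S(U\rho U^\dagger\|\mathcal S)\ge c\,n/(2d)^D-n\cdot o(d^{-D}).
$$

The claim follows for $d$ above a constant $d_0$. A unitary of smaller range also has range $d_0$, so decreasing $c'$ covers the remaining cases. ∎

The polynomial dependence on $d$ in Theorem 2 is essential here. The error in Eq. (9), which we control only to superpolynomial accuracy, would overwhelm a density of order $q^{-\Omega(d^2)}$.

### 3.5 Extensive long-range magic at fixed energy density

We use the following result of Wei, Han, Li and Liu [9, Theorem 4 and Corollary 5]. There is a family of frustration-free Hamiltonians $H_N=\sum_{i=1}^{m}h_i$ on $N$ qubits, with $m=\Theta(N)$ and $0\le h_i\le1$, of bounded locality and degree. There are also constants $\varepsilon,\beta>0$ such that, for all large $N$ in the family, every state obtained from a stabilizer state by a circuit of depth at most $\beta\log N$ has energy greater than $\varepsilon N$. The circuits consist of two-qubit gates with arbitrary connectivity.

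**Theorem 4.** *For these Hamiltonians, let $\rho$ have energy at most $\varepsilon N/8$, and let $U$ be any such circuit of depth $d\le\beta\log N$. Then*

$$
S(U\rho U^\dagger\|\mathcal S)=\Omega(N/64^{d}).
$$

*Proof.* Consider the operators $Uh_iU^\dagger$. Their sum has expectation greater than $\varepsilon N$ in every stabilizer state. The circuit has spread $2^d$, so each of their supports meets at most $\Delta=O(4^d)$ others. Apply Eq. (6) to $U\rho U^\dagger$ with $\epsilon=\varepsilon N/m$. ∎

The energy window does not depend on $d$. This is the strong form of NLTM proposed in Ref. [8, Sec. 4].

### 3.6 Matching upper bounds

Part (a) of the next theorem was obtained in Ref. [8] from entanglement renormalization. We give a direct proof that also yields part (b). It uses the unitary implementation of plaquette projectors from Ref. [18].

**Theorem 5.** *Consider a string-net or quantum double model on qudits of dimension $q$, and let $1\le d\le L$. There is a circuit $V\in\mathrm{LU}_d$ such that:*

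*(a) every ground state $\psi$ has $\mathrm{LR}(V^\dagger|\psi\rangle\langle\psi|V)=O(n/d^D)$;*

*(b) $V$ maps a product stabilizer state to a state of energy $O(n/d^D)$.*

*The implied constants depend on the model and on $q$.*

*Proof.* After an on-site change of basis, the labelings of the lattice are computational basis states. Call a plaquette of the string-net, or a vertex of the quantum double, a *cell*. Each cell $p$ has one term $B_p$. The remaining terms are diagonal, and we work among the *admissible* labelings that satisfy them.

Two neighboring cells share an edge $e$, whose label is changed only by their two terms. Let $\Theta_e$ project onto the trivial label on $e$. Put $\lambda=\sum_sd_s^2$, summed over the string types, or $\lambda=|G|$ for the quantum double of $G$. For an edge $e$ of $p$,

$$
\Theta_eB_p\Theta_e=\Theta_e/\lambda,\qquad B_p\Theta_eB_p=B_p/\lambda .
$$

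The first identity holds because only the trivial loop, or the trivial gauge transformation, preserves the trivial label. It shows that $\sqrt\lambda\,B_p\Theta_e$ is a partial isometry. Its range is the whole range of $B_p$, because any label on $e$ can be slid across the plaquette or gauged away. This gives the second identity. Extend the partial isometry to a unitary $u_p$ supported near $p$.

Divide the cells into $m=O(n/\ell^D)$ blocks with sides of order $\ell$. In each block choose a rooted spanning tree of height $O(\ell)$. For each non-root cell $p$, define $u_p$ using the edge $e(p)$ that it shares with its parent. Let $V$ apply all the $u_p$, children before parents. Its depth is $O(\ell)$, so we can take $\ell=\Theta(d)$. If $d$ is too small for this, $V=1$ suffices.

For part (b), start from the all-trivial labeling. The edge $e(p)$ is still trivial when $u_p$ is applied, so $u_p$ acts as $\sqrt\lambda B_p$. The output satisfies every term except possibly those of the $m$ roots.

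For part (a), apply $V^\dagger$ to $\psi$. The term $B_p$ is still satisfied when $u_p^\dagger$ is applied, so $u_p^\dagger$ acts as $\sqrt\lambda\,\Theta_{e(p)}$. Thus $V^\dagger\psi$ is supported on admissible labelings that are trivial on all the edges $e(p)$. There are at most $\lambda^{m+D}$ of these:

- For a string-net, the remaining graph is connected and has cycle rank $m+1$. Contracting a spanning tree leaves one vertex with $m+1$ loops, which has at most $\lambda^{m+1}$ labelings.
- For a quantum double, adding $m-1$ edges completes the forest to a spanning tree. A flat configuration is determined by these $m-1$ labels and $D$ holonomies.

Write $V^\dagger\psi=\sum_zc_z|z\rangle$. Shifts and controlled additions map any two basis states to states that differ on at most one qudit. Hence $c_z\bar c_{z'}|z\rangle\langle z'|+\mathrm{h.c.}$ is a real combination of stabilizer states of total weight $O_q(|c_zc_{z'}|)$. The total weight for $V^\dagger\psi$ is at most

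$$
O_q(1)\Big(\sum_z|c_z|\Big)^2\le O_q(\lambda^{m+D}).
$$

Taking the logarithm proves part (a). ∎

Proposition 1 and Theorems 2 and 5 together give $\mathsf{LR}M_d=\Theta(n/d^D)$. They also show that the energy range in Theorem 2 is optimal up to a constant factor.

## 4 Discussion

At every length scale $d$, a non-Abelian topological order carries at least a fixed amount of magic per volume $d^D$. At the fixed point it carries no more than a model-dependent multiple of this amount. Several questions remain.

First, our lower bound is the same for all anyon theories. We have not determined how the true coefficient depends on quantum dimensions or fusion multiplicities.

Second, Lemma 1 allows ancillas in a fixed state, but not ancillas that are discarded in an arbitrary state. Extending it to local channels would be a natural step toward proving that long-range magic survives a fixed noise rate at all depths.

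Third, Theorem 3 bounds the relative entropy of magic and the larger measures. We have not shown that the log-stabilizer fidelity is extensive away from the fixed point. We also have not treated chiral phases, or the Abelian models with unfavorable qudit dimension studied in Ref. [8].

Finally, the density of magic in Theorem 4 decreases with the depth. It would be interesting to know whether it can be bounded below independently of $d$.

## Appendix A: Properties A and B in the lattice models

### A.1 String-net models

We use the Levin–Wen model of a unitary fusion category $\mathcal C$, in the formulation of Refs. [19, 20]. Its anyons are the simple objects of the Drinfeld center $\mathcal Z(\mathcal C)$.

Property A is the axiom LTO1, proved in Ref. [19, Theorem 4.8]. See also Ref. [21].

Property B follows from the standard description of anyonic states and closed string operators [10, 20, 22, 23]. We need the following two facts.

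1. Drop the terms in four separated discs of radius $O(1)$. For any anyons $a_0,\dots,a_3$, the states satisfying the remaining terms contain a copy of the fusion space $\mathrm{Hom}_{\mathcal Z(\mathcal C)}(1,a_0\otimes a_1\otimes a_2\otimes a_3)$.
2. Let $\gamma$ be a simple contractible loop avoiding the discs. The closed string operators along $\gamma$, averaged with weights proportional to quantum dimension, form an orthogonal projector supported within distance $O(1)$ of $\gamma$. On the fusion space, it projects onto the channel in which the enclosed anyons fuse to the vacuum.

All the lengths here are independent of $\mathcal C$.

Choose an anyon $a$ with quantum dimension $d_a>1$. Place $a,\bar a,a,\bar a$ at $x_0,\dots,x_3$, and let $\mathcal V$ be their fusion space. Let $E$ and $F$ be the projectors along $\partial R$ and $\partial R'$.

On $\mathcal V$, each of them is $d_a^{-1}$ times a cup composed with a cap on two adjacent strands. The zigzag identity gives

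$$
EFE=d_a^{-2}E\neq0\qquad\text{on }\mathcal V .
$$

If $E$ and $F$ commuted on $\mathcal V$, then $EFE$ would be a projector there. This is impossible because $0<d_a^{-2}<1$.

### A.2 Quantum double models

Each oriented edge carries $g_{xy}=g_{yx}^{-1}\in G$ and is assigned to the site at one of its endpoints. The terms impose flatness on each square and gauge invariance at each vertex.

*Property A.* The case $D=2$ is proved in Ref. [24]. The following argument covers all $D\ge2$. Let $X$ be a box of vertices containing both ends of every edge on which $O$ acts. Impose flatness inside $X^{+1}$ and gauge invariance at the vertices of $X$.

A flat configuration on $X^{+1}$ has the form $g_{xy}=u_xu_y^{-1}$, where $u$ is unique up to a constant right factor. By gauge invariance, the allowed wavefunctions do not depend on the values of $u$ in $X$.

By linearity, take $O=|g'\rangle\langle g|$ on the edges inside $X$. It connects $u$ to $u'$ only if all other edges agree. Those edges connect all the vertices of $X^{+1}\setminus X$ and $\partial X$, so we may normalize $u'=u$ there. A matrix element of $O$ is then the inner product of the two wavefunctions times a normalized count of pairs $(u|_X,u'|_X)$. This count depends only on $g$ and $g'$, which proves Property A.

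*Property B.* For a function $u$ from all vertices to $G$, let $|u\rangle$ be the configuration $g_{xy}=u_xu_y^{-1}$. Write $u_j=u_{x_j}$. Let $\mathcal V$ consist of the vectors

$$
\sum_uf(u_0,u_1,u_2,u_3)\,|u\rangle ,
$$

where $f$ is invariant under simultaneous right multiplication. Such a vector determines $f$, and it satisfies all terms except gauge invariance at $\Gamma$.

For $h\in G$, define an operator $T(h)$ as follows. If the edges within $\partial R$ have the form $v_xv_y^{-1}$, normalize $v$ to be the identity at a fixed base point. Then replace $g_{xy}$ by $v_xhv_x^{-1}g_{xy}$ on every edge leaving $R$, where $x\in R$. Otherwise, let $T(h)$ give zero.

These operators form a unitary representation on their common support, so their average $E$ is an orthogonal projector. On $|u\rangle$, the operator $T(h)$ right-multiplies $u_x$, for all $x\in R$, by the same conjugate of $h$. Defining $F$ from $R'$ in the same way, we obtain

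$$
Ef=\mathbb E_h\,f(u_0h,u_1h,u_2,u_3),\qquad Ff=\mathbb E_h\,f(u_0,u_1h,u_2h,u_3).
$$

Since $G$ is non-Abelian, it has an irreducible character $\chi$ of degree $\nu>1$. Put $y=u_1^{-1}u_0$ and $z=u_3^{-1}u_2$, and take $f=\chi(y)\chi(z)$. Schur orthogonality gives

$$
Ff=\mathbb E_h\,\chi(h^{-1}y)\chi(zh)=\frac{\chi(yz)}{\nu},\qquad
EFf=\frac1\nu\,\mathbb E_h\,\chi(h^{-1}yhz)=\frac{f}{\nu^2}.
$$

Thus $EF$ has an eigenvalue strictly between $0$ and $1$ on $\mathcal V$, and $E$ and $F$ do not commute there. ∎

## Appendix B: Local approximation of quasi-adiabatic continuation

We prove Eq. (9) using a decomposition of the kind introduced by Osborne [25].

By Ref. [17], $W$ is the time-one evolution under a generator $\sum_xK_x(s)$. Each $K_x$ is a sum of Hermitian operators on balls around $x$, with uniformly bounded norms that decay faster than any power of the radius. The evolution generated by any subset of the $K_x$ obeys a Lieb–Robinson bound with superpolynomially decaying tails, uniformly in the subset and in $L$.

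Fix a length $\ell$. Color the sites with $(4\ell+1)^D$ colors so that sites of the same color are more than $2\ell$ apart. List the sites $y_1,\dots,y_n$ in order of color.

Let $V_i(s)$ be generated by $K_{y_1}+\dots+K_{y_i}$, with $V_0=1$, and put $G_i=V_{i-1}^\dagger V_i$. At $s=1$,

$$
W=G_1G_2\cdots G_n .
$$

The generator of $G_i$ is $V_{i-1}^\dagger K_{y_i}V_{i-1}$. By the Lieb–Robinson bound, for every $t$ it is within $g(t)$ of a Hermitian operator on the ball of radius $t$ around $y_i$. Here $g$ decays faster than any power and does not depend on the ordering. Duhamel's formula then gives a unitary $G_i^{(t)}$ on that ball with

$$
\|G_i-G_i^{(t)}\|\le g(t).
$$

Define $W'=G_1^{(\ell)}\cdots G_n^{(\ell)}$. Gates of one color have disjoint supports, so $W'$ has range at most $r=2\ell(4\ell+1)^D$.

For a term $Q$, let $O_i$ be its conjugate by $G_{i+1}^{(\ell)}\cdots G_n^{(\ell)}$. All the $O_i$ are supported in one ball of radius $r+w$. Telescoping gives

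$$
\|WQW^\dagger-W'QW'^\dagger\|\le\sum_i\big\|G_iO_iG_i^\dagger-G_i^{(\ell)}O_iG_i^{(\ell)\dagger}\big\| .
$$

Each summand is at most $2g(\ell)$. If $y_i$ is at distance $t>\ell$ from the ball, then both $G_i^{(\ell)}$ and $G_i^{(t-1)}$ commute with $O_i$, and the summand is at most $2g(t-1)$. The sum is therefore bounded by

$$
O(r^D)\,g(\ell)+\sum_{t>\ell}O\big((r+t)^{D-1}\big)\,g(t-1),
$$

which decays faster than any power of $\ell$.

Choose the largest $\ell$ with $r\le d$. Then $\ell=\Theta(d^{1/(D+1)})$, and Eq. (9) follows. ∎
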